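\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\tS}{\mathbb S}
\newcommand{\tT}{\mathbb T}
\newcommand{\tI}{\mathbb I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
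\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Uniqueness of weak solutions with bounded density\\ for the compressible fluid--rigid body interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finitely many rigid bodies moving freely in an isentropic viscous fluid which fills a bounded three-dimensional container, with no-slip conditions. We prove that a weak solution with bounded density and $H^1$ initial velocity is unique, up to its first collision, in the class of all finite energy weak solutions. No further assumption on the solution is needed if the viscosities satisfy $\lambda\le11\mu$. For larger $\lambda$ the Prodi--Serrin condition suffices. Every adiabatic exponent $\gamma>1$ is allowed, and the density may be discontinuous or vanish. The proof uses a relative energy in coordinates that match the bodies of the two solutions and also most of their fluid particles. These coordinates come from a Lipschitz truncation of the flow of a weak solution.
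\end{abstract}

\section{Introduction}

This paper concerns the uniqueness of weak solutions describing the motion of $N\ge0$ rigid bodies in a compressible viscous fluid. The container $\Omega\subset\R^3$ is a bounded $C^2$ domain. At time $t$ the bodies occupy sets $\B_1(t),\dots,\B_N(t)$. Initially these are closures of $C^2$ domains, pairwise disjoint and contained in $\Omega$. We regard $\B_0=\R^3\setminus\Omega$ as one more body, which is at rest, and put
\[
\B(t)=\bigcup_{i=0}^N\B_i(t),\qquad \F(t)=\R^3\setminus\B(t).
\]
The density $\vr$ and the velocity $u$ of the fluid satisfy
\begin{equation}\label{fluid}
\left\{\begin{array}{ll}
\de_t\vr+\dv(\vr u)=0,\quad \de_t(\vr u)+\dv(\vr u\otimes u)=\dv\tT&\text{in }\F(t),\\
u=0\ \text{ on }\de\Omega,\qquad u=V_i+\omega_i\times(x-X_i)&\text{on }\de\B_i(t),\ i\ge1,
\end{array}\right.
\end{equation}
where $\tT=\tS(\nabla u)-p(\vr)\tI$ and
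\[
\tS(\nabla u)=\mu(\nabla u+\nabla u^T)+\lambda\dv u\,\tI,\quad p(\vr)=\vr^\gamma,\qquad \mu>0,\quad\mu+\lambda\ge0,\quad\gamma>1 .
\]
The $i$-th body has mass $m_i$, centre of mass $X_i$ and inertia tensor $\mathbb J_i$. With $n$ the outer normal of $\F(t)$, it moves according to
\begin{equation}\label{body}
X_i'=V_i,\qquad m_iV_i'=-\int_{\de\B_i(t)}\tT n,\qquad (\mathbb J_i\omega_i)'=-\int_{\de\B_i(t)}(x-X_i)\times\tT n .
\end{equation}

\subsection{The weak formulation}

We extend $\vr$ and $u$ to the bodies by the solid density and velocity, and by zero outside $\Omega$. A field is \emph{rigid} if it is affine with skew-symmetric gradient. Let $\V(t)$ be the space of fields $\vp\in H^1(\R^3)$ which vanish on $\B_0$ and agree with a rigid field $\vp_i$ on each $\B_i(t)$. Throughout, the data satisfy
\begin{equation}\label{data}
0\le\vr_0\in L^\infty(\Omega),\qquad \int_{\B_i(0)}\vr_0>0\quad(1\le i\le N),\qquad u_0\in\V(0).
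\end{equation}
Following Feireisl \cite{F}, we call $(\vr,u,\eta)$ a \emph{weak solution} of \eqref{fluid}--\eqref{body} on $(0,T)$ if the following conditions hold.
\begin{itemize}
\item $0\le\vr\in L^\infty(0,T;L^\gamma(\Omega))$ and $u\in L^2(0,T;H^1_0(\Omega))$.
\item The maps $\eta_i(t)$ are isometries of $\R^3$, absolutely continuous in $t\in[0,T]$, with $\eta_i(0)=\id$ and $\eta_0\equiv\id$. The field $u$ equals $\de_t\eta_i\circ\eta_i^{-1}$ on $\B_i(t)=\eta_i(t)\B_i(0)$, and $\B_i(t)\subset\overline\Omega$ for $i\ge1$.
\item For $b(z)=z$, and for all $b\in C^1[0,\infty)$ with compactly supported derivative,
\begin{equation}\label{ren}
\de_tb(\vr)+\dv(b(\vr)u)=(b(\vr)-\vr b'(\vr))\dv u
\end{equation}
holds weakly in $[0,T)\times\R^3$ with initial value $b(\vr_0)$.
\item For all $\vp\in C_c^\infty([0,T)\times\Omega)$ which are rigid in a space-time neighbourhood of each body,
\begin{equation}\label{mom}
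\int_0^T\!\!\int \vr u\cdot(\de_t\vp+u\cdot\nabla\vp)-\tT:\nabla\vp=-\int\vr_0u_0\cdot\vp(0).
\end{equation}
\item With $P(z)=z^\gamma/(\gamma-1)$, for a.e. $t$,
\begin{equation}\label{energy}
\int\Big(\frac12\vr|u|^2+P(\vr)\Big)(t)+\int_0^t\!\!\int\tS(\nabla u):\nabla u\le\int\frac12\vr_0|u_0|^2+P(\vr_0).
\end{equation}
\end{itemize}

\subsection{Discussion and main result}

Weak solutions were constructed by Desjardins and Esteban \cite{DE} up to the first collision, and by Feireisl \cite{F} globally in time for $\gamma>3/2$. For strong solutions see \cite{BG,HM}. Our starting point is the following theorem of Kreml, Ne\v casov\'a and Piasecki.

\begin{Theorem}[\cite{KNP}]\label{old}
Let $N=1$ and $\gamma>3/2$. The strong solution of \cite{BG}, whose fluid density is positive and belongs to $C([0,T];H^3)$ and whose fluid velocity belongs to $C([0,T];H^3)\cap L^2(0,T;H^4)$, coincides with every weak solution with the same data, provided its body stays away from $\de\Omega$.
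\end{Theorem}

Its proof adapts the relative energy method of \cite{G,FJN}, which differentiates the density of the strong solution. The method has been extended to vacuum for a fluid without bodies when $\gamma\le2$ \cite{FN}, and to a body in an inviscid gas \cite{LW}. For a body in an incompressible fluid, the Prodi--Serrin condition is known to imply uniqueness \cite{MNR}.

Merely bounded densities have recently been treated in the absence of bodies and boundaries. Pescatore and Violini \cite{PV} work on the two-dimensional torus and assume $\dv u\in L^1L^\infty$ for both solutions. Hong, Peng and Zhu \cite{HPZ} show that in $\R^3$ and on the torus a solution satisfying Hoff's estimates is unique among all finite energy weak solutions, for initial velocities in $H^\beta$, $\beta>1/2$. Both papers remove the pressure by subtracting $(2\mu+\lambda)^{-1}\nabla\Delta^{-1}p$ from the velocity, an operation which does not respect the no-slip condition.

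For \emph{strong} solutions without bodies, an upper bound on the density prevents blow-up if $\lambda<7\mu$ \cite{SWZ}, or if a Serrin condition holds \cite{HLX}. Our main result turns hypotheses of this kind into a uniqueness criterion for \emph{weak} solutions of the coupled system.

\begin{Theorem}\label{main}
Let $\gamma>1$, $N\ge0$, and assume \eqref{data}. Let $(r,U,\bar\eta)$ be a weak solution on $(0,T)$ whose sets $\bar\B_0,\bar\B_1(t),\dots,\bar\B_N(t)$ are pairwise disjoint for $t\in[0,T]$, and suppose that
\[
r\in L^\infty((0,T)\times\Omega).
\]
If $\lambda>11\mu$, suppose also that
\begin{equation}\label{serrin}
U\in L^{q_*}(0,T;L^q(\Omega)),\qquad \frac2{q_*}+\frac3q=1,\qquad 3<q\le\infty .
\end{equation}
Then every weak solution $(\vr,u,\eta)$ with the same data satisfies $\eta=\bar\eta$ and $(\vr,u)=(r,U)$ a.e. in $(0,T)\times\Omega$.
\end{Theorem}

\begin{Remark}
The strong solution of Theorem \ref{old} (with a bounded solid density) satisfies these hypotheses for all $\lambda$. The range $\lambda\le11\mu$ includes the Stokes relation $3\lambda+2\mu=0$. Nothing is assumed about the density or the collisions of the second solution.
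\end{Remark}

\begin{Remark}
Like Theorem \ref{old}, the result is conditional: we do not claim that the density stays bounded. We do not know whether \eqref{serrin} can be dropped for all $\lambda$, and we make no assertion after a collision.
\end{Remark}

As in \cite{KNP}, the two solutions are compared after a change of coordinates. A map that matches only the bodies is of no use when $r$ is discontinuous, so we match fluid particles too. A weak solution need not have a Lipschitz flow. However, on a time interval of length $h$ it has one outside a set whose measure is at most $Ch$ times the relative dissipation, and this loss can be absorbed.

Sections \ref{s:rel} and \ref{s:cc} set up the relative energy and the coordinates. Section \ref{s:reg} shows that $\nabla U$ is exponentially integrable, with the longer computations placed in the Appendix. Section \ref{s:proof} concludes by an iteration in the spirit of Yudovich \cite{Y}.

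\section{Relative energy}\label{s:rel}

We write $\|\cdot\|_q$ for the spatial $L^q$ norm, $\langle f\rangle_A$ for a mean value, $\M$ for the spatial maximal operator, and $|f_i|$ for the $C^1(\overline\Omega)$ norm of an affine map $f_i$. The constants $C$, $c>0$ and those implied by $\ls$ may depend on the data, the coefficients, $T$ and $(r,U,\bar\eta)$. Recall that $\int\tS(\nabla v):\nabla v\ge\mu\|\nabla v\|_2^2$ on $H^1_0(\Omega)$.

Fix $M$ with $r,\vr_0\le M$, and $d_0>0$ such that the sets $\bar\B_i(t)$ are always $2d_0$ apart. In this section and the next, $(\vr,u,\eta)$ is any weak solution, on an initial time interval where the sets $\B_i(t)$ are $d_0$ apart. Let $\cT$ consist of $0$ and of the Lebesgue points of $t\mapsto(\vr,\vr u)\in L^1$ at which \eqref{energy} holds and $u(t)\in\V(t)$. The weak formulations hold between any two times of $\cT$, with the usual endpoint terms.

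Let $f\in H^1(\R^3)$ vanish on $\B_0$ and agree with an affine map $f_i$ on each $\B_i$. Then $|f_i|\ls\|\nabla f\|_1$. Set
\[
\begin{array}{lll}
g_f(x)=\M|\nabla f|(x),&A(x,\ell)=B(x,\ell)&\text{if }x\in\F,\\
g_f(x)=\|\nabla f\|_1,&A(x,\ell)=B(x,\ell)\cap\B_i&\text{if }x\in\B_i .
\end{array}
\]
Note that $|A(x,\ell)|\gtrsim\ell^3$ for $\ell\le\operatorname{diam}\Omega$. We take $f=f_i$ on $\B_i$, and use the limit of ball averages at the points of $\F$ where $g_f<\infty$. The Poincar\'e inequality, summed over dyadic balls, gives
\begin{equation}\label{two}
\langle|f-f(x)|\rangle_{A(x,\ell)}\ls\ell g_f(x),\qquad |f(x)-f(y)|\ls|x-y|\,(g_f(x)+g_f(y)).
\end{equation}
(For $x\in\F$ and $y\in\B_i$, compare both values with the mean over $A(y,|x-y|)$.) In particular $|f-f_i|\ls\dist(\cdot,\B_i)g_f$ in $\F$.

Let $\zeta_i$ be a cutoff moving rigidly with $\B_i$, equal to $1$ within distance $2\ep$ of it and to $0$ beyond distance $3\ep$, with $|\nabla\zeta_i|\ls1/\ep$. With a radial mollifier $\vartheta_\ep$, put
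\begin{equation}\label{J}
\hat f=f-\sum_{i=0}^N\zeta_i(f-f_i),\qquad J_\ep f=\vartheta_\ep*\hat f .
\end{equation}
Then $J_\ep f=f_i$ within distance $\ep$ of $\B_i$. By \eqref{two}, $\|\nabla J_\ep f\|_j\ls\|\nabla f\|_j$ for $1<j\le\infty$, $\|J_\ep f-f\|_2\ls\ep\|\nabla f\|_2$, and $J_\ep f\to f$ in $H^1$.

\begin{Lemma}\label{test}
Let $s<t$ belong to $\cT$. Let $\vp(\cdot)\in\V(\cdot)$ on $[s,t]$, with rigid parts $\vp_i$ of class $H^1$ in time. Assume that either
\begin{itemize}
\item[(a)] $\vr$ is bounded, $\vp\in L^\infty H^1$ and $\de_t\vp\in L^2L^{3/2}$; or
\item[(b)] $\nabla\vp$ is bounded and $(1+\sqrt\vr)\M|\de_t\vp|\in L^2L^2$.
\end{itemize}
Then $\vp$ and $|\vp|^2/2$ are admissible on $[s,t]$ in the momentum and continuity equations, respectively.
\end{Lemma}

\begin{proof}
The field $J_\ep\vp$ is admissible, as one sees by mollifying in time. The field $\zeta_i(\vp-\vp_i)$ is supported in a fluid layer of width $3\ep$. There its gradient is $O(g_\vp)$ and its time derivative is $O(|\de_t\vp|+|\de_t\vp_i|+\|\nabla u\|_2\,g_\vp)$.

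In case (a), therefore, $\nabla J_\ep\vp\to\nabla\vp$ boundedly in $L^2$ at a.e. time, and $\de_tJ_\ep\vp\to\de_t\vp$ in $L^2L^{3/2}$. This suffices because $u\in L^2L^6$. In case (b) the derivatives converge a.e., $\nabla J_\ep\vp$ is bounded, and $|\de_tJ_\ep\vp|$ is dominated by $C\M|\de_t\vp|$ plus an $L^2$ function of time. We conclude by dominated convergence.
\end{proof}

Split the pressure as $p=p_1+p_2$, where $p_1(z)=p(\min\{z,4M\})$, and put $P_j(z)=z\int_0^zp_j(\xi)\xi^{-2}d\xi$. Define
\[
\Theta(t)=\frac12\int\vr_0|u_0|^2-\frac12\int\vr|u|^2(t)-\int_0^t\!\!\int\big(\tS(\nabla u)-p_1(\vr)\tI\big):\nabla u .
\]
This quantity collects the internal energy of large densities and the defect in \eqref{energy}.

\begin{Proposition}\label{p:rel}
For $t\in\cT$,
\begin{equation}\label{theta}
\Theta(t)\ge0,\qquad \int p_2(\vr(t))\ls\Theta(t)+\int_{\{\vr(t)>4M\}}\vr(t).
\end{equation}
If $\vp$ is as in Lemma \ref{test} and $v=u-\vp$, then
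\begin{multline}\label{rel}
\Big[\frac12\int\vr|v|^2+\Theta\Big]_s^t+\int_s^t\!\!\int\tS(\nabla v):\nabla v\\
=-\int_s^t\!\!\int\Big(\vr(\de_t\vp+u\cdot\nabla\vp)\cdot v+\big(\tS(\nabla\vp)-p_1(\vr)\tI\big):\nabla v+p_2(\vr)\dv\vp\Big).
\end{multline}
\end{Proposition}

\begin{proof}
The function $P_1$ is $C^1$ and is affine for $z\ge4M$. Hence \eqref{ren} gives $[\int P_1(\vr)]_0^t=-\int_0^t\int p_1(\vr)\dv u$. Since $P=P_1+P_2$ and $P_2(\vr_0)=0$, inequality \eqref{energy} says that $\Theta\ge\int P_2(\vr)$. Now \eqref{theta} follows from $p_2(z)\ls P_2(z)+z1_{z>4M}$. To get \eqref{rel}, combine the definition of $\Theta$ with the two identities of Lemma \ref{test}.
\end{proof}

\section{Change of coordinates}\label{s:cc}

The next construction combines the maximal function estimates for flows of Crippa and De Lellis \cite{CDL} with a Whitney extension. Lipschitz extensions along a flow were used as test functions in \cite{CC}. A loss of size ``time $\times$ dissipation'' from discarded trajectories, together with a truncated pressure, also appears in \cite{HPZ}.

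\begin{Proposition}\label{flow}
There is $\delta>0$ with the following property. Let $I=[s,s']$, $s\in\cT$, and $\int_I\|\nabla u\|_1\le\delta$. Then there are a closed set $K\supset\B(s)$ and a family $X(t,a)$, $a\in K$, of integral curves of $u$ with $X(s,a)=a$ and $X(t)=\eta_i(t)\eta_i(s)^{-1}$ on $\B_i(s)$, such that
\begin{equation}\label{meas}
|K^c|\ls|I|\int_I\|(|\nabla u|-k)_+\|_2^2\qquad\text{whenever }0\le k|I|\le\delta/2 .
\end{equation}
For every closed $K'$ with $\B(s)\subset K'\subset K$, the map $X|_{I\times K'}$ has an extension $Z:I\times\R^3\to\R^3$, absolutely continuous in $t$, with the following properties.
\begin{itemize}
\item[(i)] $Z(s)=\id$ and $\Lip(Z(t)-\id)\le1/10$.
\item[(ii)] The field $w=\de_tZ\circ Z^{-1}$ equals $u$ a.e. on $Z(t,K')$. At $x=Z(t,a)$, $a\notin K'$, it is a convex combination of means $\langle u\rangle_{A(x_j,\ell_j)}$ with $x_j\in Z(t,K')$ and $|x-x_j|\ls\ell_j\approx\dist(a,K')$. In particular
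\begin{equation}\label{uw}
|w|\ls\M|u|,\qquad |u-w|(t,x)\ls\dist(a,K')\,\M|\nabla u|(t,x).
\end{equation}
\item[(iii)] For $t\in I\cap\cT$ we have $\vr(t,Z(t))\det\nabla Z(t)=\vr(s)$ a.e. on $K'$.
\end{itemize}
\end{Proposition}

\begin{proof}
\emph{The set $K$.} Put $g=\M|\nabla u|$ and $u^\ep=\vartheta_\ep*u$, and let $u^0$ be the limit of ball averages of $u$. For $\ep,\ep'\ge0$,
\[
|u^\ep(x)-u^{\ep'}(y)|\ls(|x-y|+\ep+\ep')(g(x)+g(y)).
\]
Let $K_\ep$ be the set of starting points $X(s)$ of curves with $X'=u^\ep(t,X)$ and $\int_Ig(t,X)\le\delta$. Consider such curves for a sequence $0\le\ep_n\to0$, with convergent starting points. By Gronwall's lemma they converge uniformly. The limit satisfies $\int_Ig(t,X)\le\delta$, because $g$ is lower semicontinuous in $x$. By the displayed inequality it is an integral curve of $u^0$. Thus $K_0$ is closed and contains $\limsup K_{1/n}$.

For $\ep>0$ we have $|\nabla u^\ep|\ls g$. So the Jacobian of the flow $X_\ep$ of $u^\ep$ is at least $e^{-C\delta}$ until the time $\sigma(a)$ at which $\int_s^tg(X_\ep)$ reaches $\delta$. Since $g\le k+g_1$ with $g_1=\M(|\nabla u|-k)_+$, for a.e. $a\notin K_\ep$ we have
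\[
\delta^2/4\le|I|\int_s^{\sigma(a)}g_1^2(t,X_\ep(t,a))\,dt .
\]
Integrating in $a$ proves \eqref{meas} for $K_\ep$. By Fatou's lemma it holds for $K=K_0\cup\B(s)$.

Define $X$ by the rigid motions on $\B(s)$ and by the above curves on $K_0\setminus\B(s)$. By \eqref{two} and Gronwall's lemma, distances between curves change by a factor at most $e^{C\delta}$. In particular the curves starting in the fluid stay there, and $\Lip(X(t)-\id)\ls\delta$ on $K$.

\emph{The extension.} Take Whitney cubes $Q$ of the complement of $K'$, with sides $\ell_Q$, partition of unity $\theta_Q$ and nearest points $a_Q\in K'$; see \cite[Ch.~VI]{St}. Outside $K'$ put
\[
Z(t,a)=a+\sum_Q\theta_Q(a)c_Q(t),\qquad c_Q(t)=\int_s^t\langle u(t')\rangle_{A(X(t',a_Q),\ell_Q)}\,dt' .
\]
By \eqref{two}, $|c_Q(t)-(X(t,a_Q)-a_Q)|\ls\delta\ell_Q$. Hence $|c_Q-c_{Q'}|\ls\delta\ell_Q$ for adjacent cubes, and $\Lip(Z(t)-\id)\ls\delta$. This proves (i) for small $\delta$, and (ii) follows from the formula.

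We record two consequences. Gradients of Sobolev functions agree a.e. on a set where the functions agree, so
\begin{equation}\label{gradZ}
\nabla Z(t)=\tI+\int_s^t\nabla(u\circ Z)\,dt'\quad\text{a.e. on }K'.
\end{equation}
Also, by mollifying $\psi$ and $Z$ in space, we get for $\psi\in L^\infty H^1\cap H^1L^2$
\begin{equation}\label{chain}
(\de_t+w\cdot\nabla)(\psi\circ Z^{-1})=(\de_t\psi)\circ Z^{-1}.
\end{equation}

\emph{The density.} It suffices to prove (iii) for $K'=K$. By \eqref{gradZ}, $J=\det\nabla Z$ satisfies $\de_tJ=J(\dv u)\circ Z$ on $K$. By approximation, \eqref{ren} holds for $b(z)=z/(1+z)$, for which $b-zb'=b^2$, and with $H^1$ test functions.

We test it with $(\psi\chi_\ep)\circ Z^{-1}$, where $\psi\in C_c^\infty(\R^3)$ and $\chi_\ep=(1-\dist(\cdot,K)/\ep)_+$. By \eqref{uw} and \eqref{chain}, the derivative $\de_t+u\cdot\nabla$ of this function is $O(g)$ and vanishes outside $Z(t,\{0<\dist(\cdot,K)<\ep\})$. Letting $\ep\to0$, we find that $\beta=b(\vr\circ Z)$ satisfies $\de_t(J\beta)=\beta^2\de_tJ$ for a.e. $a\in K$. The only solution of this equation with the given initial value is $\beta=b(\vr(s)/J)$.
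\end{proof}

Since the total mass is conserved, (iii) implies
\begin{equation}\label{mass}
\int_{Z(t,E)}\vr(t)=\int_E\vr(s)\qquad\text{for measurable }E\supset (K')^c .
\end{equation}
It also shows that the density is transported rigidly in each body. Hence $|\vp_i|\ls\|\sqrt\vr\,\vp\|_2$ on $\V(t)$, and the velocities of the bodies are bounded. Finally, for $K'=K$, \eqref{meas} and \eqref{gradZ} give
\begin{equation}\label{near}
|K^c|+\|\nabla Z(t)-\tI\|_2^2\ls|I|\int_I\|\nabla u\|_2^2 .
\end{equation}

The field $w$ need not have finite kinetic energy when $\gamma$ is close to $1$. To repair this we discard the trajectories that pass near concentrations of mass.

\begin{Lemma}\label{heavy}
In Proposition \ref{flow} assume also that $|I|+\int_I\|\nabla u\|_2^2\le1/L$ for some $L\ge1$. Let $\vr(s)\le4M$ outside a set $\N$ with $\int_\N(1+\vr(s))\ls L^{-2}$, so that
\[
m:=|K^c|+\int_\N(1+\vr(s))\ls L^{-2}.
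\]
Then $K'$ can be chosen so that $\Sigma(t)=Z(t,(K')^c\cup\N)$ satisfies $\int_{\Sigma(t)}(1+\vr(t))\ls m$ for $t\in I\cap\cT$, and, for a.e. $t\in I$,
\begin{gather}
\|(1+\sqrt\vr)\M|w|\|_2\ls\|\nabla u\|_2,\label{w1}\\
\|\sqrt\vr\,(u-w)\|_2\ls\|\sqrt\vr\,v\|_2+L^{-1/2}\|\nabla v\|_2+m^{1/2}\|u-v\|_\infty\quad\text{for all }v\in\V(t).\label{w2}
\end{gather}
\end{Lemma}

\begin{proof}
The restriction of $\vr(t)$ to $X(t,K\setminus\N)$ is bounded and, by (iii), solves the continuity equation. So the remainder $\vr^\sharp$ also solves it, and has mass $\ls m$. Put
\[
\cP_\ep=(|x|^2+\ep^2)^{-1/2}*\vr^\sharp,\qquad K''=\{a\in K:\ \cP_\ep(t,X(t,a))\le1/L\ \text{ for all }t\in I,\ \ep>0\}.
\]
Each $\cP_\ep$ is Lipschitz in $t$ and smooth in $x$. Thus $K''$ is closed, and it contains all distant points. We take $K'=K''\cup\B(s)$.

By the weak $L^3$ bound for the Newtonian potential, $E_t=\{\cP_\ep(t)>1/(2L)\}$ has measure $\ls(Lm)^3$. Moreover
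\[
|(\de_t+u\cdot\nabla)\cP_\ep|\le|x|^{-2}*(\vr^\sharp|u|)+|u|\,(|x|^{-2}*\vr^\sharp).
\]
Any translate of $|x|^{-2}$ has norm $\ls|E|^{1/3}$ in $L^1(E)$ and $\ls|E|^{1/6}$ in $L^{6/5}(E)$. Also $\|\vr^\sharp u\|_1\ls m^{1/2}$ by \eqref{energy}. A trajectory on which $\cP_\ep$ exceeds $1/L$ either starts in $E_s$, or $\cP_\ep$ grows along it by $1/(2L)$ inside $E_t$. The labels of these trajectories therefore have measure
\[
\ls(Lm)^3+L\int_I\big(Lm^{3/2}+\|u\|_6(Lm)^{1/2}m\big)\,dt\ls m .
\]
These sets of labels increase as $\ep\downarrow0$, so $|K\setminus K'|\ls m$. With \eqref{mass} this gives the bound on $\Sigma(t)$.

Fix $t$, let $\ell(x)=\dist(x,X(t,K''))$, and for $f\in\V(t)$ define
\[
\cH f(x)=\int\frac{|\nabla f(z)|\,dz}{(|x-z|+\ell(x))^2}.
\]
Then $\|\cH f\|_6\ls\|\nabla f\|_2$. The composition of this integral operator with its adjoint has kernel $\ls(|x-y|+\ell(x)+\ell(y))^{-1}$. If $\bar x\in X(t,K'')$ is nearest to $x$, this is at most $|\bar x-y|^{-1}$, whose integral against $\vr^\sharp(y)\,dy$ is at most $1/L$. Schur's test gives $\int\vr^\sharp(\cH f)^2\ls L^{-1}\|\nabla f\|_2^2$. As $\vr-\vr^\sharp$ is bounded and $|\Sigma(t)|^{2/3}\ls1/L$, we obtain
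\begin{equation}\label{trace}
\int_{\Sigma(t)}\vr(\cH f)^2\ls L^{-1}\|\nabla f\|_2^2,\qquad \int\vr(\cH f)^2\ls\|\nabla f\|_2^2 .
\end{equation}

Consider the sets $A(x_j,\ell_j)$ in (ii). If $x_j\in\B_i(t)$, the mean of $|f|$ over such a set is at most $|f_i|$. Otherwise $\ell_j\gtrsim\ell(x)$, and $|f|\ls|x|^{-2}*|\nabla f|$ shows that the mean is $\ls\cH f(x)$. Consequently
\[
|w|\ls\cH u+\|\nabla u\|_1,\qquad |u-w|\ls\big(|v|+\cH v+\max_i|v_i|+\|u-v\|_\infty\big)1_{\Sigma(t)} .
\]
Finally $\M\cH u\ls\cH u$. Indeed $|x-z|+\ell(x)\approx|x-z|+\ell(z)$, and $(|x|+a)^{-2}$ is comparable to its maximal function uniformly in $a\ge0$. Now \eqref{w1} and \eqref{w2} follow from \eqref{trace}.
\end{proof}

The last lemma of this section controls the initial layer. Put $\vp^t=J_{\sqrt t}u_0$, using the initial positions of the bodies. Then
\[
\|\vp^t-u_0\|_2^2\ls t,\qquad\|\nabla\vp^t\|_2\ls1,\qquad\|\vp^t\|_\infty+\|\nabla\vp^t\|_3\ls t^{-1/4},\qquad\|\nabla\vp^t\|_\infty\ls t^{-3/4}.
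\]

\begin{Lemma}\label{layer}
For all sufficiently small $t\in\cT$, $t>0$,
\[
\int\vr(t)|u(t)-\vp^t|^2+\Theta(t)+\int_0^t\|\nabla u\|_2^2\ls t .
\]
\end{Lemma}

\begin{proof}
Up to time $t$ the bodies move by $O(t)$. So the time-independent field $\vp=\vp^t$ is admissible in \eqref{rel} on $[0,t]$. With $v=u-\vp$, let
\[
\X=\sup_{[0,t]\cap\cT}\Big(\int\vr|v|^2+\Theta\Big)+\int_0^t\|\nabla u\|_2^2 .
\]
By (iii), \eqref{mass} and \eqref{near}, the set $\{\vr>4M\}$ carries mass $\ls t\X$. Hence $\|\sqrt\vr\,\vp\cdot\nabla\vp\|_2\ls t^{-1/4}+t^{-1/2}\X^{1/2}$. Writing $u\cdot\nabla\vp=v\cdot\nabla\vp+\vp\cdot\nabla\vp$ in \eqref{rel} and using \eqref{theta}, we get $\X\ls t+t^{1/2}\X^{1/2}+t^{1/4}\X$. The claim follows.
\end{proof}

\section{Regularity of a solution with bounded density}\label{s:reg}

Here and in the Appendix, $\B_i$, $\F$ and $\V$ refer to the solution $(r,U,\bar\eta)$. For strong solutions the next lemma comes from testing with $|U|U$, as in \cite{H,SWZ}. The point is to justify this for a weak solution with vacuum and bodies.

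\begin{Lemma}\label{l:serrin}
If $\lambda\le11\mu$, then $U\in L^3(0,T;L^9)$. Thus \eqref{serrin} holds in all cases of Theorem \ref{main}.
\end{Lemma}

\begin{proof}
Let $R_0>0$ bound $|U|$ on the bodies, and put $\tT=\tS(\nabla U)-p(r)\tI$. Let $\beta\in C^2(\R^3)$ be convex, with $\beta'$ and $\beta''$ bounded and $\beta(\xi)=0$ for $|\xi|\le R_0$. We first show that
\begin{equation}\label{beta}
\int_0^T\!\!\int\tT:\nabla(\beta'(U))\le\limsup_{h\to0}\frac1h\int_0^h\!\!\int r\beta(U).
\end{equation}

For small $h$ and $s-h,s\in\cT$, apply Proposition \ref{flow} on $I=[s-h,s]$ with $K'=K$. Put $D_h(s)=\int_I\|\nabla U\|_2^2$, so that $|K^c|\ls hD_h(s)\ls h$. The field $f=\beta'(U(s))$ is bounded and vanishes on $\B(s)$. With $\ell=\dist(\cdot,K)$ define
\[
\psi(a)=\frac1{|B(0,1)|}\int_{B(0,1)}f\big(Z(s,a+\tfrac12\ell(a)y)\big)\,dy,\qquad \vp(t)=\psi\circ Z(t)^{-1}.
\]
Then $\psi=f\circ Z(s)$ on $K$, $\|\nabla\psi\|_2\ls\|\nabla f\|_2$, and $|\nabla\psi|\ls1/\ell$ outside $K$. In this part of the proof constants may depend on $\beta$. By \eqref{uw} and \eqref{chain}, $\vp$ satisfies Lemma \ref{test}(a) and
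\[
|\de_t\vp+U\cdot\nabla\vp|\ls1_{Z(t,K^c)}\M|\nabla U| .
\]
Furthermore,
\[
\|\nabla\vp(t)-\nabla f\|_2\ls e_h(s):=\inf_{\tilde f\in C_c^\infty}\big(\|\nabla(f-\tilde f)\|_2+\sqrt h\,\|\nabla\tilde f\|_{W^{1,\infty}}\big).
\]
Indeed, $f\mapsto\vp(t)$ is linear and bounded in $H^1$, and for smooth $f$ the estimate follows from \eqref{near}. By dominated convergence, $e_h\to0$ in $L^2(0,T)$.

We test the momentum equation on $I$ with $\vp$. In the endpoint terms we use (iii) and $\beta'(\xi)\cdot(\xi-\xi')\ge\beta(\xi)-\beta(\xi')$ on $K$, and H\"older's inequality outside $K$. This gives
\begin{multline*}
\Big[\int r\beta(U)\Big]_{s-h}^s+\int_I\!\int\tT(t):\nabla f\\
\ls e_h(s)\int_I\|\tT\|_2+|K^c|^{1/3}D_h(s)+|K^c|^{5/6}\big(\|U(s)\|_6+\|U(s-h)\|_6\big).
\end{multline*}
Divide by $h$ and integrate over $s\in(h,T)$. Since $D_h\ls1$ and $\int D_h\,ds\ls h$, the right side becomes $o(1)+O(h^{1/3})$. This proves \eqref{beta}.

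Now let $\chi$ be a smooth nondecreasing function, equal to $0$ on $[0,R_0]$ and to $1$ on $[2R_0,\infty)$. Take the radial function $\beta$ with $\beta(0)=0$ and
\[
\beta'(\xi)=\theta(|\xi|)\xi,\qquad\theta(z)=\chi(z)\frac{kz}{k+z}.
\]
It is convex with bounded Hessian. Inequality \eqref{beta} extends to it: replace the radial derivative $z\theta$ by $l\tanh(z\theta/l)$ and let $l\to\infty$. Since $\beta(U)\ls|u_0|^3+k|U-u_0|^2$, Lemma \ref{layer} bounds the right side of \eqref{beta} independently of $k$.

After integration by parts, the viscous integrand in \eqref{beta} is $\mu\nabla U:\nabla(\theta U)+(\mu+\lambda)\dv U\dv(\theta U)$. Where $|U|\le2R_0$ it is $O(|\nabla U|^2)$, uniformly in $k$. Elsewhere it equals $\mu\theta\,q_\alpha(\nabla U)$, where
\[
q_\alpha(G)=|G|^2+\alpha|G^Te|^2+\nu\tr G\,(\tr G+\alpha\, e\cdot Ge),
\]
$e=U/|U|$, $\alpha=|U|\theta'/\theta\in[0,1]$ and $\nu=1+\lambda/\mu\in[0,12]$. Clearly $q_0\ge|G|^2$. Choose coordinates with $e=e_1$ and put $a=G_{11}$, $b=G_{22}+G_{33}$. Then
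\[
q_1(G)\ge|G-\operatorname{diag}(a,\tfrac b2,\tfrac b2)|^2+(2+2\nu)a^2+3\nu ab+(\tfrac12+\nu)b^2 .
\]
The form in $(a,b)$ has discriminant $\nu^2-12\nu-4<0$. As $q_\alpha$ is affine in $\alpha$, we get $q_\alpha\ge c|G|^2$ for all $\alpha\in[0,1]$.

The pressure integrand is $O((1+\theta)|\nabla U|)$, and $\theta\le|U|$. Hence $\int_0^T\int\theta|\nabla U|^2\ls1$ uniformly in $k$. Letting $k\to\infty$ gives $|U|^{3/2}\in L^2H^1_0\subset L^2L^6$.
\end{proof}

The Prodi--Serrin condition yields estimates of Hoff's type \cite{H}. Their proof is given in the Appendix.

\begin{Proposition}\label{hoff}
We have $r\in C([0,T];L^1)$ and $U\in H^1_{\rm loc}((0,T];L^2)$, and $(r,U)$ satisfies the energy equality. With $\dot U=\de_tU+U\cdot\nabla U$,
\begin{gather}
\|\nabla U(t)\|_2+t^{1/2}\|\nabla U(t)\|_6\ls1,\qquad\int_0^T\big(t\|\nabla\dot U\|_2^2+t^{3/2}\|\dot U\|_\infty^2\big)dt\ls1,\label{h1}\\
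\|(|\nabla U(t)|-L)_+\|_2\ls e^{-cL}\qquad\text{for }L\ge Ct^{-7/8},\label{h2}\\
\int r\dot U\cdot\vp+\big(\tS(\nabla U)-p(r)\tI\big):\nabla\vp=0\qquad\text{for a.e. $t$ and all }\vp\in\V(t).\label{h3}
\end{gather}
\end{Proposition}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We first prove uniqueness on $[0,\tau]$, where $\tau$ is small. No constant below depends on $\tau$. Bars mark the objects belonging to $(r,U,\bar\eta)$, and $\cT$ is now the intersection of the two sets of good times. If $0<s\le\tau$ and $L\ge s^{-9/10}$, then $L$ is large, and Proposition \ref{hoff} gives on $[s,T]$
\begin{equation}\label{L}
\|U\|_\infty^2+\|\nabla U\|_3^2+\|\dot U\|_{L^2L^\infty}+\|\nabla\dot U\|_{L^2L^2}\ls L,\qquad\|(|\nabla U|-L)_+\|_2\ls e^{-cL}.
\end{equation}

A \emph{matching} at time $t\in\cT$ is a map $\Phi:\R^3\to\R^3$ with $\Lip(\Phi-\id)\le1/2$ and $\Phi=\bar\eta_i(t)\eta_i(t)^{-1}$ on $\B_i(t)$ for $0\le i\le N$. Put
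\[
\N_\Phi=\{\vr(t)\ne(r(t)\circ\Phi)\det\nabla\Phi\},\qquad\cost\Phi=\|\nabla\Phi-\tI\|_2^2+\int_{\N_\Phi}(1+\vr(t)).
\]
Note that $\vr\le4M$ outside $\N_\Phi$. Let $y(t)$ be the infimum of the costs of all matchings. We measure the distance between the solutions by
\[
\E_L(t)=\int\vr|u-U|^2(t)+\Theta(t)+Ly(t).
\]

\begin{Lemma}\label{match}
Let $\Phi$ be a matching. Then
\begin{equation}\label{shift}
\int\vr|f\circ\Phi-f|^2\ls\big(\|f\|_\infty^2+\|\nabla f\|_3^2\big)\cost\Phi .
\end{equation}
If $\cost\Phi$ is small, there is a matching $\Phi^*$ with $\Lip(\Phi^*-\id)\le1/10$ and $\cost\Phi^*\ls\cost\Phi$.
\end{Lemma}

\begin{proof}
On $\N_\Phi$ we use the bound on the mass. Elsewhere $\vr$ is bounded, and integration along segments gives $\|f\circ\Phi-f\|_2\ls\|\Phi-\id\|_6\|\nabla f\|_3$. This proves \eqref{shift}.

Let $\xi=\Phi-\id$. By \eqref{two}, $\xi$ is $\frac1{10}$-Lipschitz on $\{g_\xi\le c\}$. This set contains $\B(t)$ if the cost is small, and its complement has measure $\ls\|\nabla\xi\|_2^2$. We extend $\xi$ from it by Kirszbraun's theorem.
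\end{proof}

Next we replace $(r,U)$ by an approximate solution with a Lipschitz velocity.

\begin{Lemma}\label{approx}
Let $s\in\cT\cap(0,\tau]$, $L\ge s^{-9/10}$ and $I_0=[s,s+\ep_0/L]$, where $\ep_0$ is a small constant. There are maps $Y(t)$, $t\in I_0$, with $Y(s)=\id$, $\Lip(Y(t)-\id)\le1/10$ and $Y(t)=\bar\eta_i(t)\bar\eta_i(s)^{-1}$ on $\bar\B_i(s)$, such that the fields defined by
\[
(r^L\circ Y)\det\nabla Y=r(s),\qquad U^L\circ Y=\de_tY,\qquad A^L\circ Y=\de_t^2Y
\]
satisfy $|U^L|^2+|\nabla U^L|\ls L$ and $|A^L|\le\|\dot U\|_\infty$. They coincide with $r$, $U$, $\dot U$ outside a set of measure $\ls e^{-cL}$. With $\tT^L=\tS(\nabla U^L)-p(r^L)\tI$,
\begin{equation}\label{res}
\Big|\int r^LA^L\cdot\vp+\tT^L:\nabla\vp\Big|\le\mathcal R(t)\|\nabla\vp\|_2\quad\text{for }\vp\in\bar\V(t),\qquad\|\mathcal R\|_{L^2(I_0)}\ls e^{-cL}.
\end{equation}
\end{Lemma}

\begin{proof}
Proposition \ref{flow}, applied to $(r,U)$ with $k=L$, gives $\bar K$ and $\bar X$ with $|\bar K^c|\ls e^{-cL}$. The field $U$ is continuous on $I_0\times\R^3$ and is $H^1$ in space-time. Thus $V=U\circ\bar X$ is continuous. Mollifying $U$ shows that $\de_tV=\dot U\circ\bar X$ for a.e. label, and this holds for every label in $\bar\B(s)$. Note that $\dot U$ is affine on each body.

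Let $h=e^{-cL}$, with $c$ from \eqref{L}. Besides $\bar\B(s)$, keep those of the above labels for which
\[
\int_{I_0}\big(\M(|\nabla U|-L)_+\big)^2(t,\bar X)\,dt\le h,\qquad\int_{I_0}\big(\M|\nabla\dot U|\big)^2(t,\bar X)\,dt\le h^{-1}.
\]
By \eqref{L} and Chebyshev's inequality we lose a set of measure $\ls L^2h$. Every $t\in I_0$ lies in an interval $I_1\subset I_0$ of length $h$. For kept labels $a,a'$, inequality \eqref{two} for $U$ and $\dot U$ gives
\[
|V(t,a)-V(t,a')|\le\int_{I_1}\Big(\frac1h|V(\cdot,a)-V(\cdot,a')|+|\de_tV(\cdot,a)-\de_tV(\cdot,a')|\Big)\ls L|a-a'|.
\]
This bound and $|V(t,a)-V(t',a)|\le|\int_{t'}^t\|\dot U\|_\infty|$ persist on the closure of the kept set.

Extend $V$ from this closure by the Whitney formula $\sum_Q\theta_Q(a)V(t,a_Q)$, and put $Y=\id+\int_s^tV$. All assertions before \eqref{res} follow, with a smaller $c$. To get \eqref{res}, subtract \eqref{h3}. The integrands differ only on a set of measure $\ls e^{-cL}$, where we use \eqref{L}.
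\end{proof}

We can now compare the solutions over one short step. Put $\Lambda(t)=t+\int_0^t\|\nabla u\|_2^2$. By Lemma \ref{layer}, $\Lambda(t)\ls t$ on $[0,\tau]$.

\begin{Proposition}\label{step}
There are $\ep,c,C_*>0$ with the following property. Let $s<s'$ belong to $\cT\cap(0,\tau]$, and suppose that
\[
L\ge s^{-9/10},\qquad\Lambda(s')-\Lambda(s)\le\ep/L,\qquad y(s)\le L^{-2}.
\]
Then $\E_L(s')\le C_*\big(\E_L(s)+e^{-cL}\big)$.
\end{Proposition}

\begin{proof}
Write $I=[s,s']$ and $a_0=\E_L(s)+e^{-cL}$. The constants below are independent of $\ep\le\ep_0$. By Lemma \ref{match} there is a matching $\Phi$ at time $s$ with $\Lip(\Phi-\id)\le1/10$ and $\cost\Phi\ls y(s)+e^{-L}$. Take $Z,w,m,\Sigma$ from Lemma \ref{heavy} with $\N=\N_\Phi$, and $Y$ from Lemma \ref{approx}. Then
\[
\Psi(t)=Y(t)\circ\Phi\circ Z(t)^{-1}
\]
is a matching at time $t$. The density $\tilde r=(r^L\circ\Psi)\det\nabla\Psi$ is at most $4M$. By Proposition \ref{flow}(iii),
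\begin{equation}\label{same}
\vr=\tilde r\quad\text{outside }\Sigma(t).
\end{equation}

Let $O_i=\nabla\eta_i(\nabla\bar\eta_i)^T$, so that $\nabla\Psi=O_i^T$ on $\B_i(t)$. Fix cutoffs $\chi_i\in C_c^\infty(\Omega)$ with disjoint supports, equal to $1$ on $\B_i(t)$ for $t\le\tau$. Set
\[
R=\tI+\sum_{i\ge1}\chi_i(O_i-\tI),\qquad\tilde U=R\,(U^L\circ\Psi),\qquad v=u-\tilde U .
\]
Conjugation by a rotation preserves skew-symmetry. Hence $\tilde U\in\V(t)$ and $\vp=(R^Tv)\circ\Psi^{-1}\in\bar\V(t)$. Also $|\tilde U|^2+|\nabla\tilde U|\le C_1L$. By \eqref{chain},
\begin{equation}\label{DU}
(\de_t+u\cdot\nabla)\tilde U=R(A^L\circ\Psi)+(\de_tR+u\cdot\nabla R)(U^L\circ\Psi)+R\,((u-w)\cdot\nabla)(U^L\circ\Psi),
\end{equation}
and \eqref{w1} shows that $\tilde U$ satisfies Lemma \ref{test}(b). Introduce the finite quantities
\[
\X=\sup_{I\cap\cT}\Big(\int\vr|v|^2+\Theta\Big)+\int_I\|\nabla v\|_2^2,\qquad z=\sup_I\|\nabla\Psi-\tI\|_2,\qquad\Gamma=L(m+z^2).
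\]
Since $O_i'=\nabla u_i\,O_i-O_i\nabla U_i=\nabla v_i\,O_i$, we have
\begin{equation}\label{R}
\|R-\tI\|_{W^{1,\infty}}\ls z,\qquad\|\de_tR\|_\infty\ls\X^{1/2}.
\end{equation}

\emph{Estimate of the coordinates.} We have $(|\nabla u|-C_1L)_+\le|\nabla v|$. For small $\ep$ we may take $k=C_1L$ in \eqref{meas}, which gives $Lm\ls a_0+\ep\X$. On $K'$,
\[
Y(t)\circ\Phi-Z(t)=\Phi-\id-\int_s^t\big(v+(R-\tI)(U^L\circ\Psi)\big)\circ Z\,dt' .
\]
We differentiate this a.e. on $K'$ and use the Lipschitz bounds elsewhere. The result is $z\ls(\cost\Phi)^{1/2}+m^{1/2}+(\ep\X/L)^{1/2}+\ep z$. For small $\ep$, therefore,
\begin{equation}\label{Gamma}
\Gamma\ls a_0+\ep\X .
\end{equation}
By \eqref{same} and Lemma \ref{approx}, $L\cost\Psi(t)\ls\Gamma+e^{-cL}$. Write
\[
\tilde U-U=(R-\tI)(U^L\circ\Psi)+(U^L-U)\circ\Psi+(U\circ\Psi-U).
\]
The middle term is $O(L^{1/2})$ and is supported on a set of mass $\ls m+e^{-cL}$. Using \eqref{R} and \eqref{shift} for the other two, we find
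\begin{equation}\label{ends}
Ly(t)+\int\vr|\tilde U-U|^2(t)\ls\Gamma+e^{-cL},\qquad t\in I\cap\cT.
\end{equation}

\emph{Estimate of the energy.} Apply \eqref{rel} with the test field $\tilde U$, insert \eqref{DU}, and add \eqref{res} with the field $\vp$ defined above. Observe that $\int r^LA^L\cdot\vp=\int\tilde rR(A^L\circ\Psi)\cdot v$. Up to an error $O(\mathcal R\|\nabla v\|_2)$, the time integrand on the right of \eqref{rel} is the sum of
\begin{align*}
I_1&=\int\tT^L:\nabla\vp-\int\big(\tS(\nabla\tilde U)-p(\tilde r)\tI\big):\nabla v,\\
I_2&=\int(p_1(\vr)-p(\tilde r))\dv v-p_2(\vr)\dv\tilde U,\\
I_3&=\int(\tilde r-\vr)R(A^L\circ\Psi)\cdot v,\\
I_4&=-\int\vr\,(\de_tR+u\cdot\nabla R)(U^L\circ\Psi)\cdot v,\\
I_5&=-\int\vr R\,((u-w)\cdot\nabla)(U^L\circ\Psi)\cdot v .
\end{align*}
In $I_1$ we change variables by $\Psi$. The two integrands then differ by $O(L(|\nabla\Psi-\tI|+z)(|\nabla v|+|v|))$. The integrands of $I_2$ and $I_3$ vanish outside $\Sigma(t)$ by \eqref{same}. Using also \eqref{theta}, \eqref{R} and \eqref{w2}, we get
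\begin{align*}
|I_1|&\ls Lz\|\nabla v\|_2,\\
|I_2|&\ls m^{1/2}\|\nabla v\|_2+L(\X+m),\\
|I_3|&\ls\|\dot U\|_\infty\big(m^{1/2}\X^{1/2}+m^{5/6}\|v\|_6\big),\\
|I_4|&\ls L^{1/2}(\X^{1/2}+z)\X^{1/2},\\
|I_5|&\ls L\X^{1/2}\big(\X^{1/2}+L^{-1/2}\|\nabla v\|_2+(Lm)^{1/2}\big).
\end{align*}
We integrate in time, using $|I|\le\ep/L$, $\|\dot U\|_{L^2L^\infty}\ls L$ and $m\ls L^{-2}$. The initial term is controlled by \eqref{ends}. This yields
\[
\X\ls a_0+\Gamma+(a_0+\Gamma)^{1/2}\X^{1/2}+\ep^{1/2}\X .
\]
By Young's inequality and \eqref{Gamma}, $\X\ls a_0+\ep^{1/2}\X$. We fix $\ep$ so small that $\X\ls a_0$. Then \eqref{Gamma} and \eqref{ends} at $t=s'$ complete the proof.
\end{proof}

\emph{The starting value.} Let $t\in\cT\cap(0,\tau]$. Apply Proposition \ref{flow} to both solutions on $[0,t]$, with $K'=K$. By \eqref{mass}, \eqref{near} and Lemma \ref{layer}, $\Phi=\bar Z(t)\circ Z(t)^{-1}$ is a matching of cost $\ls t^2$. For $f=U(t)-\vp^t$, \eqref{shift} and Lemma \ref{layer} give
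\[
\int\vr|f|^2\ls\int r|f|^2+t^{-1/2}\cost\Phi\ls t .
\]
Using Lemma \ref{layer} once more, we obtain
\begin{equation}\label{start}
\E_L(t)\ls t\qquad\text{if }L\le1/t .
\end{equation}

\emph{Iteration.} Fix $t_*\in\cT\cap(0,\tau]$ and a large number $L$. Choose $t_0\in\cT\cap[e^{-L},2e^{-L}]$. Given $t_n$, put $L_n=\max\{L,t_n^{-9/10}\}$ and choose $t_{n+1}\in\cT$ with
\[
\frac\ep{2L_n}\le\Lambda(t_{n+1})-\Lambda(t_n)\le\frac\ep{L_n}.
\]
The last step ends at $t_*$ and may be shorter. While $L_n>L$, the bound $\Lambda(t)\ls t$ gives $t_{n+1}\ge ct_n^{9/10}\ge t_n^{19/20}$. This phase therefore has $O(\log L)$ steps, and the total number of steps is at most $C(\log L+\tau L)$.

The sequence $L_n$ is nonincreasing. As long as $y(t_k)\le L_k^{-2}$ for all $k<n$, Proposition \ref{step} and \eqref{start} give
\begin{equation}\label{iter}
L_n\E_{L_n}(t_n)\ls(1+C_*)^nL_n\big(t_0+e^{-cL_n}\big)\ls L^Ce^{(C\tau-c_1)L}
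\end{equation}
with some $c_1>0$. Here we used $L_nt_0\le t_0^{1/10}$. Take $\tau$ so small that $C\tau\le c_1/2$. For large $L$, \eqref{iter} implies $L_n\E_{L_n}(t_n)\le1$, hence $y(t_n)\le L_n^{-2}$. By induction \eqref{iter} holds up to $t_*$. Letting $L\to\infty$, we find
\[
y(t_*)=0,\qquad\int\vr|u-U|^2(t_*)=0 .
\]

\emph{Conclusion.} Matchings $\Phi_j$ whose costs tend to zero converge uniformly to the identity. The densities $(r\circ\Phi_j)\det\nabla\Phi_j$ converge weakly to $r$ and in $L^1$ to $\vr$. Hence $\eta=\bar\eta$, $\vr=r$ and $\sqrt\vr\,u=\sqrt r\,U$ on $(0,\tau)$. Subtracting the momentum equations gives $\int_0^\tau\int\tS(\nabla(u-U)):\nabla\vp=0$ for all test fields supported in $0<t<\tau$. By \eqref{J} and mollification in time we may take $\vp=u-U$. Thus $u=U$ in the vacuum as well.

Let $[0,T_1]$ be the maximal interval on which the solutions agree, and suppose $T_1<T$. By Proposition \ref{hoff}, $(r,U)(T_1)$ satisfies \eqref{data} for the configuration at time $T_1$, and the energy equality holds on $[0,T_1]$. So both solutions are weak solutions on $(T_1,T)$ with these data, including the energy inequality. The local result extends their agreement beyond $T_1$, a contradiction. This proves Theorem \ref{main}. \qed

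\section{Appendix}

Here we prove Proposition \ref{hoff}. We derive the estimates for a linear problem with regularized coefficients and then identify the limit with $U$.

We use the following facts about the Lam\'e system in a bounded $C^2$ domain with zero boundary values; see \cite[Propositions 2.1 and 2.2]{SWZ} and \cite{A}. Let $2\le j<\infty$.
\begin{itemize}
\item If $\dv\tS(\nabla z)=h$, then $\|z\|_{W^{2,j}}\ls\|h\|_j$.
\item If $\dv\tS(\nabla z)=\dv G$, then $\|\nabla z\|_j\ls\|G\|_j$ and $\|\nabla z\|_{BMO}\ls\|G\|_\infty$.
\end{itemize}
By localization the constants are uniform for the domains $\F(t)$, whose boundary pieces move rigidly and stay $d_0$ apart. Rigid boundary values are lifted by means of disjointly supported smooth cutoffs $\chi_i(t,x)$, $i\ge1$, which now move with the bodies.

\medskip
\emph{Step 1: the coefficients.} Since $r$ is a bounded renormalized solution, $r\in C([0,T];L^1)$; see \cite[Proposition 4.3]{Fb}. Let $b=J_\ep U$, with flow $Y_b$ and Jacobian $j_b$, and put $D=\de_t+b\cdot\nabla$. This flow moves the bodies by $\bar\eta_i$. Define $r_\ep\circ Y_b=\vr_0/j_b$ for the labels with $\sup_t\vr_0/j_b\le2M$, and $r_\ep\circ Y_b=0$ for all other labels. Then $r_\ep\le2M$, $Dr_\ep=-r_\ep\dv b$, and $r_\ep=r$ on the bodies.

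We claim that $r_\ep\to r$ in $L^\infty L^1$. For $r^\iota=\vartheta_\iota*r$,
\[
\int\sup_t|(r^\iota\circ Y_b)j_b-\vr_0|\le\|r^\iota(0)-\vr_0\|_1+\|\de_tr^\iota+\dv(r^\iota b)\|_{L^1L^1}.
\]
By the commutator lemma \cite{DL}, the right side tends to zero when first $\ep\to0$ and then $\iota\to0$. On a discarded label the integrand is at least $\vr_0/2$. So the discarded mass tends to zero, and the claim follows.

Choose $0<\kappa=\kappa(\ep)\to0$ so slowly that $\kappa^{-1/2}\|r_\ep-r\|_{L^\infty L^3}\to0$. Put $\sigma=r_\ep+\kappa$ on $\Omega$ and $\|\vp\|_\sigma=\|\sqrt\sigma\vp\|_2$.

\medskip
\emph{Step 2: the linear problem.} We seek $z(t)\in\V(t)$ with $z(0)=u_0$ and
\begin{equation}\label{lin}
\int\sigma Dz\cdot\vp+\tT_\ep:\nabla\vp=0\quad\text{for }\vp\in\V(t),\qquad\tT_\ep=\tS(\nabla z)-p(r_\ep)\tI .
\end{equation}
The operator $D$ does not preserve rigidity, so we correct it:
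\[
\vp'=D\vp-\cC\vp,\qquad\cC\vp=\sum_{i\ge1}\chi_i(U_i\cdot\nabla)\vp_i,\qquad\|\cC\vp\|_{C^2}\ls\|\vp\|_\sigma .
\]
On $\B_i(t)$ we have $\vp'=\de_t\vp_i$, which is rigid. To solve $\vp'=0$, keep the $\vp_i$ constant and integrate $D\vp=\cC\vp$ along $Y_b$. This identifies $\V(0)$ with $\V(t)$, with equivalent $H^1$ and $L^2$ norms for fixed $\ep$.

Under this identification \eqref{lin} becomes an equation $\mathsf M\,d\mathsf z/dt+\mathsf A\mathsf z+\mathsf B\mathsf z=\mathsf f$ on $\V(0)$. Here $\mathsf M$ and $\mathsf A$ are symmetric and coercive in $L^2$ and $H^1$ respectively, $\mathsf M,\mathsf A,\mathsf f$ are $H^1$ in time, and $\mathsf B$ is bounded in $L^2$. The Galerkin method gives a unique solution in $H^1L^2\cap C([0,T];H^1)$, and the equation may be tested with $z'$.

For fixed $\ep$, the later computations are justified successively. Step 3 will show that $U\in L^\infty H^1$ and $U_i\in H^1(0,T)$. Then $\mathsf M,\mathsf A,\mathsf f$ are Lipschitz and $\mathsf B$ is $H^1$ in time. Difference quotients show that $z'\in L^2_{\rm loc}((0,T];H^1)$ solves the differentiated equation. Step 4 will show that $\de_tU\in L^2_{\rm loc}L^2$. Then $\mathsf A,\mathsf f$ are locally $H^2$ in time, so the Galerkin regularity applies to $z'$ for $t>0$.

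Both $z$ and $z'$ solve equations of the form
\begin{equation}\label{gen}
\int\sigma D\xi\cdot\vp+(\tS(\nabla\xi)+\Pi):\nabla\vp=F(\vp),\qquad|F(\vp)|\le f(t)\|\vp\|_\sigma .
\end{equation}
For such $\xi$ the elliptic estimates give
\begin{equation}\label{ell}
\|\nabla\xi\|_j\ls\|D\xi\|_\sigma+f+\|\Pi\|_j+\|\nabla\xi\|_2,\qquad2\le j\le6 .
\end{equation}
Testing with $\xi'$ and using $D\nabla\xi=\nabla\xi'+\nabla\cC\xi-\nabla\xi\nabla b$ gives
\begin{multline}\label{en}
\frac d{dt}\int\Big(\frac12\tS(\nabla\xi)+\Pi\Big):\nabla\xi+\frac12\|D\xi\|_\sigma^2\\
\le Q(\xi)+C\big(f^2+\|\nabla\xi\|_2^2+\|\Pi\|_2^2\big)+C\int(|\nabla b||\Pi|+|D\Pi|)|\nabla\xi|,
\end{multline}
where $Q(\xi)=\int_\F\tS(\nabla\xi):(\frac12\dv b\,\nabla\xi-\nabla\xi\nabla b)$.

\medskip
\emph{Step 3: the first estimate.} Take $\xi=z$, $F=0$ and $\Pi=-p(r_\ep)\tI$, so that $|D\Pi|\ls|\nabla b|$. As in \cite{SWZ}, write $z=z^{(1)}+z^{(2)}$ in $\F$, where $z^{(1)}\in H^1_0(\F)$ solves $\dv\tS(\nabla z^{(1)})=\nabla p(r_\ep)$. For $2\le j<\infty$,
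\begin{equation}\label{split}
\|\nabla z^{(1)}\|_j+\|\nabla z^{(1)}\|_{BMO}\ls1,\qquad\|z^{(2)}\|_{W^{2,j}(\F)}\ls\|\sigma Dz\|_j+\|\nabla z\|_2 .
\end{equation}
Let $H=\|Dz\|_\sigma+\|\nabla z\|_2$. The terms of $Q(z)$ containing $z^{(1)}$ are $\ls\|\nabla b\|_2(1+H)$. In $Q(z^{(2)})$ we subtract from $b$ the field $\sum\chi_iU_i$, which is bounded in $C^1$. The difference vanishes on $\de\F$, so we can integrate by parts and interpolate:
\[
|Q(z^{(2)})|\ls\|\nabla z^{(2)}\|_2^2+(1+\|U\|_q)\|\nabla z^{(2)}\|_2^{1-3/q}H^{1+3/q}.
\]
By Young's inequality the right side of \eqref{en} is at most
\[
\tfrac14\|Dz\|_\sigma^2+C\|\nabla b\|_2^2+C(1+\|U\|_q^{q_*})(1+\|\nabla z\|_2^2).
\]
Gronwall's lemma, \eqref{serrin} and \eqref{ell} give, uniformly in $\ep$,
\begin{equation}\label{one}
\sup_t\|\nabla z\|_2^2+\int_0^T\big(\|Dz\|_\sigma^2+\|\nabla z\|_6^2\big)\ls1 .
\end{equation}

The field $z$ satisfies Lemma \ref{test}(a). With $v=U-z$, \eqref{rel} and \eqref{lin} yield
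\[
\mu\int_0^T\|\nabla v\|_2^2\le\int_0^T\!\!\int|\sigma-r||Dz||v|+r|U-b||\nabla z||v|+|p(r)-p(r_\ep)||\dv v| .
\]
Here $(\sigma-r)/\sqrt\sigma\to0$ in $L^\infty L^3$ and $b\to U$ in $L^2H^1$. Hence $z\to U$ in $L^2H^1$. It follows from \eqref{one} that $\nabla U$ and $\nabla b$ are bounded in $L^\infty L^2\cap L^2L^6$. Since $|\de_tz_i|\ls\|z'\|_\sigma$, also $\alpha:=\max_i|\de_tU_i|\in L^2(0,T)$.

\medskip
\emph{Step 4: the second estimate.} Differentiate \eqref{lin} in time along test fields with $\vp'=0$, using $D\sigma+\sigma\dv b=\kappa\dv b$. We find that $\xi=z'$ solves \eqref{gen} with
\begin{align*}
\Pi&=\tS(\nabla\cC z-\nabla z\nabla b)+\gamma p(r_\ep)\dv b\,\tI+\tT_\ep\dv b-\tT_\ep\nabla b^T,\\
F(\vp)&=-\int\big(\sigma D(\cC z)\cdot\vp+\sigma Dz\cdot\cC\vp+\tT_\ep:\nabla\cC\vp+\kappa\dv b\,Dz\cdot\vp\big).
\end{align*}
We have $|\Pi|\ls(1+|\nabla b|)(1+|\nabla z|)$ and $|D\cC z|+|D\nabla\cC z|\ls1+\alpha+\|\xi\|_\sigma+|b|$. So the first three terms of $F$ are $\ls(1+\alpha+\|\xi\|_\sigma)\|\vp\|_\sigma$. By \eqref{ell} for $z$, $\|\Pi\|_2\ls(1+\|\nabla b\|_3)(1+\|\xi\|_\sigma)$.

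Take $\vp=\xi$. The terms containing $\kappa\dv b$ are $\ls\kappa(1+\|\nabla\xi\|_2^2)$ and can be absorbed. Thus
\[
\frac d{dt}\|\xi\|_\sigma^2+c\|\nabla\xi\|_2^2\ls\alpha^2+(1+\|\nabla b\|_3^2)(1+\|\xi\|_\sigma^2).
\]
We multiply by $t$ and use \eqref{one} and Gronwall's lemma. This gives
\begin{equation}\label{twoo}
\sup_t\,t\big(\|Dz\|_\sigma^2+\|\nabla z\|_6^2\big)+\int_0^Tt\|\nabla\xi\|_2^2\ls1 .
\end{equation}
Since $Dz\to\dot U$ in distributions, we obtain \eqref{h3} and all of \eqref{h1} except the $L^\infty$ bound. In particular $\de_tU\in L^2_{\rm loc}((0,T];L^2)$.

Testing \eqref{h3} with $U$ and using Lemma \ref{test}(a) gives the energy equality between positive times. By Lemma \ref{layer} and the continuity of $r$, it extends to $t=0$.

\medskip
\emph{Step 5: the third estimate.} We first check that
\begin{equation}\label{Db}
\|\nabla Db\|_2\ls\|\nabla\dot U\|_2+\|\nabla U\|_4^2 .
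\end{equation}
In the notation of \eqref{J},
\[
Db(x)=\vartheta_\ep*\big((\de_t+U\cdot\nabla)\hat U\big)(x)+\int\vartheta_\ep(x-y)\,\big((b(x)-U(y))\cdot\nabla\big)\hat U(y)\,dy .
\]
Let $g=\M|\nabla U|$. Since $(\de_t+U\cdot\nabla)\zeta_i=(U-U_i)\cdot\nabla\zeta_i$, and $|U-U_i|\ls\ep g$ on the support of $\zeta_i$, the first term equals $J_\ep\dot U+\vartheta_\ep*O(\ep g^2)$. In the second term, $|b(x)-U(y)|\ls\ep(\M g(x)+g(y))$, $|\nabla b|\ls\M g$ and $|\nabla\hat U|\ls g$. Differentiating in $x$ gives \eqref{Db}.

Still with $\xi=z'$, put
\[
G(t)=t^{-5/4}+\alpha+t^{-1/2}\big(\|\nabla\xi\|_2+\|\nabla Db\|_2\big).
\]
The function $W=1+|\nabla b|+|\nabla z|+|\nabla U|$ on $\Omega$ satisfies $\|W\|_2\ls1$ and $\|W\|_6\ls t^{-1/2}$. Hence $\|W\|_4^2\ls t^{-3/4}$ and $\|W\|_{9/2}^3\ls t^{-5/4}$. By \eqref{twoo} and \eqref{Db}, $tG$ is bounded in $L^2(0,T)$. The formula for $\Pi$ gives
\[
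|\Pi|\ls W^2,\qquad|D\Pi|\ls W(|\nabla\xi|+|\nabla Db|)+W^3+|D\nabla\cC z| .
\]
The last term of $F$ is $\ls\sqrt\kappa\|\nabla b\|_3\|Dz\|_6\|\vp\|_\sigma$. Therefore
\[
f+\|\Pi\|_3+\big\||\nabla b|(|\nabla\xi|+|\Pi|)+|D\Pi|\big\|_{3/2}\ls G .
\]
By \eqref{ell}, the right side of \eqref{en} is $\ls G^2+G\|\nabla\xi\|_3\ls G^2+G\|D\xi\|_\sigma$. We multiply by $t^2$ and integrate, using \eqref{twoo} and $\|\Pi\|_2\ls t^{-3/4}$. This gives
\begin{equation}\label{three}
\sup_t\,t^2\|\nabla\xi\|_2^2+\int_0^Tt^2\|D\xi\|_\sigma^2\ls1 .
\end{equation}

Interpolation between \eqref{twoo} and \eqref{three} yields $\|\sigma Dz\|_4\ls t^{-7/8}$, and in the limit $\|r\dot U\|_4\ls t^{-7/8}$. By \eqref{h3}, the decomposition \eqref{split} applies to $U$. So in $\F(t)$ the gradient $\nabla U$ is the sum of a function bounded in $BMO\cap L^2$ and a function bounded by $Ct^{-7/8}$. On the bodies it is bounded. The John--Nirenberg inequality gives \eqref{h2}.

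Finally, \eqref{split} and interpolation between $L^6$ and $L^\infty$ give $\|W\|_{12}\ls t^{-11/16}$. Thus $\|\Pi\|_6\ls t^{-11/8}$. By \eqref{ell} and \eqref{three}, $t\|\nabla\xi\|_6$ is bounded in $L^2(0,T)$. Since $\|\xi\|_\infty^2\ls\|\nabla\xi\|_2\|\nabla\xi\|_6$, estimate \eqref{twoo} gives $\int_0^Tt^{3/2}\|Dz\|_\infty^2\ls1$. Letting $\ep\to0$ completes the proof of \eqref{h1}. \qed

\end{document}
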